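\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\lgR}{\log{1\over mR}}

\begin{document}
\baselineskip=15.5pt
\begin{titlepage}
\begin{center}
{\Large\bf A Simple Obstruction to Worldsheet Integrability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\begin{abstract}
We study the confining string of planar two-dimensional adjoint QCD wound around a circle with periodic fermions. As the length $R$ of the circle goes to zero, the worldsheet spectrum reduces to the glueball spectrum and two additional levels. An exact sum rule shows that the energy of the fermionic level contains an $R^2\log R$ term. We find its coefficient for an arbitrary quark mass, including strong coupling. A $T\bar T$ deformation cannot produce this singularity, so the worldsheet theory is not a $T\bar T$ deformed local field theory at any non-zero mass. At the supersymmetric mass the logarithm is confirmed by an independent two-loop calculation of the bosonic level. It disproves the proposal that the goldstino on the worldsheet is described by the shock wave $S$-matrix. It also excludes every other integrable $S$-matrix of a single goldstino whose time delay is proportional to the energy at high energies, as zigzag formation requires.
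\end{abstract}
\end{titlepage}
\tableofcontents
\newpage

\section{Introduction}
In the planar limit a long confining string decouples from the rest of a gauge theory and defines a two-dimensional model of its own. It would be very useful to have an example where this model is integrable and has local degrees of freedom. A natural place to look for one is two-dimensional $SU(N)$ QCD with an adjoint Majorana quark \cite{DK,Kutasov,BDK},
\be
\label{action}
S=\int d\tau d\sigma\,\Tr\left\{-{1\over 2g^2}F_{\mu\nu}F^{\mu\nu}+\bar\psi(i\gamma^\mu D_\mu-m)\psi\right\}\;.
\ee
We take $m>0$ and $N=\infty$, and denote the 't Hooft coupling by $\lambda=g^2N$ and the string tension by $\ell_s^{-2}$.

Scattering on the worldsheet of this theory was first studied by Dubovsky \cite{Dubovsky} for heavy quarks, $m^2\gg\lambda$. Colliding quarks pull out a zigzag of string, which results in a time delay proportional to the collision energy. This is also the signature of gravitational dressing \cite{DFG,DGM}, or equivalently of the $T\bar T$ deformation \cite{SZ,CNST}. For heavy quarks the two disagree at non-relativistic momenta. However, the disagreement disappears at $m^2\sim\lambda$, and it was left open in \cite{Dubovsky} whether the worldsheet theory may be a $T\bar T$ deformed local theory at some special mass. The prime candidate is
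\be
\label{ms}
m=m_s\equiv\sqrt{\lambda\over 2\pi}\;,
\ee
where (\ref{action}) is supersymmetric \cite{Kutasov,KPSW}\footnote{This point is quoted as $m^2=g^2N/\pi$ in \cite{Dubovsky}, following the normalization of $g$ used in the light cone literature. For the action (\ref{action}) it is given by (\ref{ms}), see \cite{KPSW}.}. The string breaks supersymmetry spontaneously. It was proposed in \cite{Dubovsky} that the resulting goldstino may be the only particle on the worldsheet, with the integrable $S$-matrix
\be
\label{shock}
e^{2i\delta}=e^{i\ell_s^2s/4}\;.
\ee

Later work made this proposal look rather plausible. The classical dynamics of zigzags turned out to be integrable at high energies for any number of quarks, although not at a finite mass \cite{DD1,DD2}. The high energy model admits a quantization which reproduces (\ref{shock}) up to a constant phase \cite{DD3}. The goldstino has been observed in lattice calculations at small $N$ \cite{lattice,MPS}. To the best of our knowledge, the proposal has been neither confirmed nor excluded. The difficulty is that the theory at $m=m_s$ has no small parameter.

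In the present paper we use the length $R$ of the string as the small parameter. We wind the string around a circle with periodic boundary conditions for quarks. In this case there is no deconfinement transition \cite{CJTU,DKPS}, so one may follow the finite volume spectrum of the worldsheet theory all the way to $R=0$. Our main result is that the lightest fermionic level has the energy
\be
\label{main}
E_F(R)=m\left(1+{\lambda R^2\over 4\pi}\lgR\right)+O(R^2)\;.
\ee
The coefficient of the logarithm is exact in $\lambda/m^2$. This singularity answers both questions raised in \cite{Dubovsky} in the negative. The worldsheet theory is not a $T\bar T$ deformation of a local theory for any $m>0$, and the goldstino $S$-matrix is not given by (\ref{shock}). Furthermore, (\ref{shock}) cannot be repaired by CDD factors. No integrable $S$-matrix of a single goldstino with the zigzag time delay is compatible with (\ref{main}).

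Two earlier papers are particularly close to ours. Dempsey, Klebanov, Pufu and S\o gaard \cite{DKPS} developed the small circle expansion of (\ref{action}) at fixed $N$ and found oscillators with frequencies $m$ and $m_s$. That expansion treats all off-diagonal modes as heavy. The lightest of these has momentum $2\pi/NR$, so it does not apply when the planar limit is taken first, and this is the order of limits which produces the logarithm. The idea of confronting the thermodynamic Bethe ansatz (TBA) with a logarithm predicted by asymptotic freedom is due to Albert and Homrich \cite{AH}. They used the Coulomb potential between static quarks to exclude a linear phase shift in an integrable toy model of three-dimensional Yang--Mills strings. They also noted that deconfinement prevents one from using the closed string spectrum for this purpose. Periodic adjoint quarks remove this obstacle.

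Let us be explicit about the status of the argument. On the gauge theory side we rely on the standard tools of the planar limit. These are factorization in the center symmetric vacuum and power counting in a superrenormalizable theory, which is assumed to hold for the sum of planar graphs as it does for each of them. On the worldsheet side we use the standard relations between an $S$-matrix and a finite volume spectrum. The property of the TBA equation which we need is proven in full.

The plan is the following. In section~\ref{sec:circle} we identify the worldsheet spectrum at $R\to0$. In section~\ref{sec:light} we derive (\ref{main}) and check it using supersymmetry. In section~\ref{sec:TT} we compare the result to the $T\bar T$ deformation, and in section~\ref{sec:TBA} to a general integrable theory of the goldstino. Section~\ref{sec:last} lists what remains open. Appendices \ref{app:conv}, \ref{app:comm} and \ref{app:TBA} contain conventions, the derivation of the sum rule and the analysis of the TBA equation.

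\section{Wound Strings on a Small Circle}
\label{sec:circle}
In the temporal gauge the Hamiltonian corresponding to (\ref{action}) is
\be
\label{Ham}
H=H_\Pi+H_\psi={g^2\over 2}\oint d\sigma\,\Pi^a\Pi^a+{1\over 2}\oint d\sigma\,\psi^{aT}\left[(-i\gamma^5D+m\gamma^0)\psi\right]^a\;.
\ee
Here $\Pi^a$ is the chromoelectric field, which the Gauss law $D\Pi=\rho$ ties to the color density of quarks. Let $W(\sigma)$ be the holonomy around the circle, based at the point $\sigma$. Zero momentum states of a singly wound string are created by the operators
\be
\label{OW}
{\cal O}_W={1\over\sqrt R}\oint d\sigma\,\Tr W{\cal O}\;,
\ee
where ${\cal O}$ is a product of $\psi$'s, $\Pi$'s and their covariant derivatives. The energies of these states, measured from the vacuum with no string, make up the spectrum of the worldsheet theory in the Ramond sector.

To see how this spectrum depends on $R$ it is convenient to switch to the gauge
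\[
A_\sigma={\rm diag}(a_1(\tau),\dots,a_N(\tau))\;,
\]
where the remaining diagonal freedom is used to remove the constant diagonal part of $A_\tau$. In the center symmetric vacuum the eigenvalues $e^{iRa_j}$ of $W$ cover the unit circle uniformly. An $(ij)$ component of a field enters the Feynman rules only through its covariant momentum
\[
q={2\pi n\over R}-a_i+a_j\;.
\]
Each loop of a planar graph comes with a sum over $n$ and with a sum over the color index of a face. These combine into an integral,
\be
\label{EK}
{1\over R}\sum_n\sum_j\;\to\; N\int{dq\over 2\pi}\;.
\ee
Consequently, planar expectation values of operators with no winding are the same as on an infinite line. This is the well-known volume independence \cite{EK,GK,KUY}.

Wound operators do depend on $R$, but in a simple way. In a planar graph for $\langle{\cal O}_W{\cal O}_W^\dagger\rangle$ the holonomies are placed on two faces, $i$ and $j$, and supply the factor $e^{iR(a_i-a_j)}$. Let us draw a line from one of these faces to the other. Up to a multiple of $2\pi/R$, the difference $a_i-a_j$ is the total momentum $Q$ flowing across this line. Hence we get the infinite volume graph with a phase $e^{iRQ}$ inserted under the integral. Such phases are familiar from noncommutative theories \cite{MVS} and from gauge theories on twisted tori \cite{GGO}.

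There are two kinds of graphs now. In those of the first kind the two operators cannot be separated by cutting a single propagator. At $R\to0$ the phase drops out, and these graphs add up to the infinite volume correlator of $\Tr{\cal O}$ at zero momentum. Its singularities are the poles at the glueball masses $M_1,M_2,\dots$.

In graphs of the second kind such a propagator exists. It has the same face on both sides, so it describes a diagonal field. The phases select a single Fourier harmonic of this field, which is either
\[
\sum_je^{iRa_j}\psi_{jj}=\Tr W\psi\;,\qquad{\rm or}\qquad iR\sum_je^{iRa_j}\delta a_j=\delta\,\Tr W\;.
\]
At $R=0$ these would be the decoupled $U(1)$ fields. Indeed, all interactions in (\ref{action}) are commutators, so attaching one of these harmonics to an $(ij)$ line costs a factor
\[
|e^{iRa_i}-e^{iRa_j}|\leq R|q|\;.
\]
Their one-particle irreducible self-energies at $L$ loops are then equal to $\lambda^LR^2$ times a momentum integral, whose UV divergences are cut off at $q\sim1/R$. Convergent integrals add up to infinite volume correlators, which are finite at frequencies below $M_1$, and contribute $O(R^2)$.

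The divergences are easy to count. For the fermion the integral has dimension $3-2L$, and one power has to be supplied by the mass or by the frequency. So only the one-loop graph diverges, and it does so logarithmically. For the holonomy the integral has dimension $4-2L$. Here the quadratic divergence at one loop compensates the factor of $R^2$ and generates a finite mass. We will see that this mass is equal to $m_s$, just as at finite $N$ \cite{DKPS}. All other divergences are logarithmic and stop at two loops.

We conclude that each of the two harmonics gives rise to one level, and that the zero momentum spectrum of the worldsheet theory tends to
\be
\label{spectrum}
\{E_F,\;E_B,\;\dots\}\;\to\;\{m,\;m_s,\;M_1,\;M_2,\;\dots\}\qquad{\rm at}\quad R\to0\;.
\ee
The first level is a fermion and the second one is a boson. Importantly, the fermion is isolated from the glueballs at any coupling. In the light cone quantization \cite{DK,BDK} the mass squared operator is the sum of $m^2\sum_i x_i^{-1}$, where $x_i$ are the momentum fractions of partons, and of a non-negative Coulomb energy. A glueball has at least two partons, so that
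\be
\label{gap}
M_1\geq 2m\;.
\ee

\section{Two Light Levels on the Worldsheet}
\label{sec:light}
\subsection{The Fermion}
The energy of the fermion can be found without evaluating graphs. We use a sum rule, in the spirit of Feynman's treatment of phonons in liquid helium \cite{Feynman}. Let us define
\be
\label{chi}
\chi=\sqrt{2\over NR}\oint d\sigma\,\Tr W\psi\;,\qquad b=\zeta^\dagger\chi\;,
\ee
where $\zeta$ is the unit spinor with $\gamma^0\zeta=\zeta$, and introduce the positive measure
\[
d\mu(\omega)=\sum_n\left(|\langle n|b^\dagger|0\rangle|^2\delta(\omega-E_n)+|\langle n|b|0\rangle|^2\delta(\omega+E_n)\right)d\omega\;.
\]
The states $|n\rangle$ have winding $\pm1$, and the two signs give the same spectrum by charge conjugation. The first two moments of $\mu$ are $\langle\{b,b^\dagger\}\rangle$ and $\langle\{[b,H],b^\dagger\}\rangle$, so they are fixed by the canonical commutators. The calculation is presented in Appendix~\ref{app:comm}. At $N=\infty$ it gives
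\be
\label{sumrule}
\int d\mu=1\;,\qquad \int\omega\,d\mu=m+{\lambda\over 2}\int_0^Rd\sigma\,(R-\sigma)C(\sigma)\;,
\ee
where
\[
C(\sigma)=-{1\over N^2}\langle\bar\psi^a(\sigma)U^{ab}(\sigma,0)\psi^b(0)\rangle
\]
is the scalar part of the equal time quark propagator with an adjoint Wilson line $U^{ab}$ inserted. These relations are exact in $R$, $m$ and $\lambda$. The operator which defines $C$ has no winding, so $C(\sigma)$ is the same function as on an infinite line.

For heavy quarks one may use the free propagator,
\be
\label{Cfree}
C(\sigma)=\int{dq\over 2\pi}{m\,e^{iq\sigma}\over\sqrt{q^2+m^2}}={m\over\pi}K_0(m|\sigma|)\;.
\ee
Then at large $R$ the first moment turns into $\lambda R/4+m-\lambda/(2\pi m)$. This is the energy of a quark at rest on a string of tension $\lambda/4$, in agreement with \cite{Dubovsky}, which checks both the sign and the normalization in (\ref{sumrule}).

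For a general mass $C(\sigma)$ is not known, but at small $R$ we only need its short distance behavior. This is given by the operator product expansion. The coefficient of the unit operator is the free one, up to corrections suppressed by $\lambda\sigma^2$. The condensate $\langle\bar\psi\psi\rangle$ adds a constant, and the other operators come with positive powers of $\sigma$. Hence $C=-(m/\pi)\log m|\sigma|+O(1)$ at any coupling, and
\be
\label{first}
\int(\omega-m)\,d\mu={\lambda mR^2\over 4\pi}\lgR+O(R^2)\;.
\ee

It remains to show that this logarithm belongs to the lightest level rather than to a tail of highly excited states. For this purpose consider the operator $f=[b,H]-mb$. As shown in Appendix~\ref{app:comm},
\be
\label{force}
f=-g^2\sqrt{2\over NR}\oint d\sigma\,\Tr\left(\Pi\,\zeta^\dagger\Psi\,W\right)\;,
\ee
where $\Pi$ is ordered symmetrically with the other factors, and
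\be
\label{Psi}
\Psi(\sigma)=\int_{\sigma-R}^\sigma d\sigma'\,U(\sigma,\sigma')\psi(\sigma')U(\sigma',\sigma)
\ee
is the quark field smeared over the length $R$. Its Euclidean correlator is
\[
G(\tau)=\langle fe^{-H\tau}f^\dagger\rangle+\langle f^\dagger e^{-H\tau}f\rangle=\int(\omega-m)^2e^{-|\omega|\tau}d\mu\;.
\]
In the diagonal gauge the smearing multiplies each mode of $\psi$ by $(1-e^{-iqR})/iq$. This factor is bounded by $R$ and approaches $R$ at fixed $q$. So, by the rules of section~\ref{sec:circle}, $G/R^2$ is given by the graphs for the infinite volume correlator of $g^2\sqrt{2/N}\,\Tr\Pi\psi$, with bounded form factors which tend to unity. Graphs of the second kind are smaller by a factor $R^2\log^2R$. In particular, $G/R^2$ has a finite limit at any $\tau>0$.

At short times $G$ is controlled by perturbation theory. The field $\Pi=D^{-1}\rho$ creates a pair of quarks with a weight $\propto N^3dq/|q|$ in their total momentum, and $\psi$ creates a third quark with the opposite momentum. This contribution to $G/R^2$ is bounded by a multiple of
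\[
\lambda^2\int {dq\over q}e^{-2q\tau}\sim\lambda^2\log{1\over\tau}\;,
\]
uniformly in $R$, and higher orders are suppressed by $\lambda\tau^2$. The singularity is integrable. Since $G$ is a decreasing function, we obtain
\be
\label{tail}
\int{(\omega-m)^2\over m+|\omega|}\,d\mu=\int_0^\infty d\tau\,e^{-m\tau}G(\tau)=O(R^2)\;.
\ee

Now let us split the spectrum into the window $|\omega-m|<m/2$ and the rest. Outside of the window $|\omega-m|\geq(m+|\omega|)/5$. Then (\ref{tail}) implies that this region contributes only $O(R^2)$ both to $\int d\mu$ and to $\int|\omega-m|\,d\mu$. By (\ref{spectrum}) and (\ref{gap}), at small $R$ the window contains a single fermionic level $E_F$. Denoting its weight by $Z$, we find from (\ref{sumrule}) and (\ref{first})
\[
Z=1-O(R^2)\;,\qquad Z\,(E_F-m)={\lambda mR^2\over 4\pi}\lgR+O(R^2)\;.
\]
This establishes (\ref{main}). Equivalently,
\be
\label{EF2}
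E_F^2=m^2\left(1+m_s^2R^2\lgR\right)+O(R^2)\;.
\ee
All strongly coupled physics is confined to the $O(R^2)$ term.

\subsection{The Boson}
The bosonic level provides a stringent check. At $m=m_s$ the two levels have to be degenerate, while their logarithms have a completely different origin.

According to section~\ref{sec:circle}, up to $O(R^2)$ corrections $E_B^2$ is determined by one and two-loop graphs with momenta $q\gg m,\sqrt\lambda$. These modes are fast compared to the holonomy and generate a potential for it. They also correct its kinetic term. However, the one-loop correction falls off as $m^2/|q|^5$ and the two-loop one is convergent by power counting, so neither gives a logarithm.

For a perturbation $\delta a_j=\xi\cos Ra_j$ one has $\Tr W=iRN\xi/2$, and the kinetic term is
\[
{R\over g^2}\sum_j\dot a_j^2={2\over\lambda R}|\Tr\dot W|^2\;.
\]
A pair potential $V=\sum_{i,j,n}v(q)$ is transformed by the Poisson formula into
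\[
V=R\sum_k\tilde v(kR)\,|\Tr W^k|^2\;,\qquad \tilde v(\sigma)=\int{dq\over 2\pi}v(q)e^{iq\sigma}\;.
\]
The terms with $k=\pm1$ give
\be
\label{EBv}
E_B^2=\lambda R^2\,\tilde v(R)+O(R^2)\;.
\ee
At one loop $V$ is the zero point energy of quarks, so that
\be
\label{v1}
v_1(q)=-{1\over 2}\sqrt{q^2+m^2}=-{|q|\over 2}-{m^2\over 4|q|}+\dots\;.
\ee

At two loops $V$ is the expectation value of the Coulomb energy ${g^2\over 2}\oint(D^{-1}\rho)^2$ in the free vacuum, and the quark mass may be neglected. The $(ik)$ component of $\rho$ creates a pair of quarks $(ij)$ and $(jk)$ of the same chirality, so their momenta $q_{ij}$ and $q_{jk}$ have the same sign. For uniformly distributed eigenvalues the equal time correlator of $\rho^a$ is
\[
{1\over 2}f^{acd}f^{bcd}\int{dq'\over 2\pi}\,\theta\left(q'(q-q')\right)=\delta^{ab}{N|q|\over 4\pi}\;.
\]
For general eigenvalues we undo (\ref{EK}) and replace $N|q|/4\pi$ by ${1\over 2R}\sum_{j,n}\theta(q_{ij}q_{jk})$. It is convenient to regard the numbers $a_j+2\pi n/R$ as points on a line. Then
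\be
\label{V2}
V_2={g^2\over 2R}\sum_{x<y<z}{1\over(z-x)^2}\;,
\ee
where the sum runs over triples of points, modulo a common shift by $2\pi/R$. Let us write the density of points as $(1+\eta)NR/2\pi$. Terms linear in $\eta$ integrate to zero. There are three quadratic terms, and in each of them one integration is elementary,
\[
\eta(x)\eta(z)\int_x^z{dy\over(z-x)^2}\;,\qquad\eta(x)\eta(y)\int_y^\infty{dz\over(z-x)^2}\;,\qquad\eta(y)\eta(z)\int_{-\infty}^y{dx\over(z-x)^2}\;.
\]
Each integral is equal to the inverse distance between the two remaining points. So at the quadratic order (\ref{V2}) acts as a pair potential. Including a factor $1/2$, because our sum over pairs counts both orderings, we get
\be
\label{v2}
v_2(q)={g^2\over 2R}\,{NR\over 2\pi}\,{3\over 2|q|}={3m_s^2\over 4|q|}\;.
\ee
The Fourier transform of $-|q|/2$ is $1/(2\pi\sigma^2)$, and that of a $1/|q|$ tail is $-\pi^{-1}\log|\sigma|+O(1)$. Substituting (\ref{v1}) and (\ref{v2}) into (\ref{EBv}) we arrive at
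\be
\label{EB2}
E_B^2=m_s^2\left(1+{3m_s^2-m^2\over 2}R^2\lgR\right)+O(R^2)\;.
\ee
This confirms the value of $E_B(0)$ quoted in (\ref{spectrum}). Comparing to (\ref{EF2}) we find
\[
E_B^2-E_F^2=(m_s^2-m^2)\left(1+{3\over 2}m_s^2R^2\lgR\right)+O(R^2)\;.
\]
Both the constant and the logarithm cancel precisely at the supersymmetric mass, although supersymmetry was not used in either calculation. At this point the two levels form the Ramond ground state doublet, with the energy
\be
\label{E0}
E_0(R)=m_s+{m_s^3\over 2}R^2\log{1\over m_sR}+O(R^2)\;.
\ee

\section{Comparison to $T\bar T$}
\label{sec:TT}
Suppose that for some $m>0$ the worldsheet $S$-matrix is obtained by gravitational dressing of a local quantum field theory. We allow for any dressing parameter $\ell^2>0$, not necessarily equal to $\ell_s^2$, normalized so that massless particles acquire the phase $e^{i\ell^2s/4}$. The undeformed theory may have any particle content and need not be integrable. Let ${\cal E}(\tilde R)$ be one of its zero momentum levels on a circle of length $\tilde R$, with the bulk vacuum energy subtracted. The corresponding deformed level is given parametrically by \cite{SZ,CNST}
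\be
\label{Burgers}
E={R\over\ell_s^2}+{\cal E}(\tilde R)\;,\qquad R=\tilde R-{\ell^2\over 2}{\cal E}(\tilde R)\;.
\ee
The only property of the undeformed theory we need is that its levels are discrete and analytic in $\tilde R$ at $\tilde R>0$. This is the standard behavior of a conformal theory perturbed by relevant operators, whose Hamiltonians on a circle form an analytic family, cf. \cite{Kato}.

Let us apply (\ref{Burgers}) to the level $E_F$. At $R\to0$ it has ${\cal E}\to m$, and therefore
\[
\tilde R\to\tilde R_0={\ell^2m\over 2}>0\;.
\]
So the undeformed theory is probed at a finite radius even when the physical circle shrinks to a point. Near $\tilde R_0$ the function $R(\tilde R)$ is analytic and non-constant, and has a zero of some finite order $k$. Its inverse is a convergent series in $R^{1/k}$, and by (\ref{Burgers}) the same is true for $E$. Level crossings do not affect this conclusion, because only finitely many such series pass through the point $E=m$, and distinct ones do not intersect at small positive $R$.

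A series in $R^{1/k}$ cannot behave as (\ref{main}). Hence, {\it the worldsheet theory is not a $T\bar T$ deformation of a local theory for any $m>0$}.

In particular, the $S$-matrix (\ref{shock}) describes a dressed free massless Majorana fermion. In the Ramond sector it has ${\cal E}=2\pi(2n+1/12)/\tilde R$ with $n=0,1,\dots$, and (\ref{Burgers}) gives
\be
\label{NG}
E_n=\left({1\over\ell_s^2}-{1\over\ell^2}\right)R+\sqrt{{R^2\over\ell^4}+{4\pi\over\ell^2}\left(2n+{1\over 12}\right)}\;.
\ee
This is analytic at $R=0$, in contradiction with (\ref{E0}) for any choice of $\ell$ and $\ell_s$.

The physical reason for the mismatch is simple. In a dressed theory a virtual particle of momentum $p$ going around the circle is suppressed by $e^{-p\tilde R}$, so distances shorter than $\tilde R_0$ are never resolved. On the other hand, the logarithm in (\ref{first}) is built up by quarks with momenta all the way to $1/R$.

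\section{Non-Integrability from a Logarithm}
\label{sec:TBA}
One may still hope that the supersymmetric string is integrable, with a phase shift more complicated than (\ref{shock}). The previous argument is not sufficient to exclude this. Theories with several CDD factors are generally not conventional local theories \cite{Camilo}, so we cannot take the analyticity of their levels for granted. Let us show that the conclusion holds nevertheless.

Consider an integrable theory whose only particle is a massless Majorana fermion. Its $S$-matrix is determined by the amplitude for a left-mover to scatter off a right-mover. Unitarity, analyticity and crossing restrict this amplitude to the CDD form
\be
\label{CDD}
e^{2i\delta(s)}=e^{i\alpha s}\prod_j{1-s/z_j\over 1-s/\bar z_j}\;,\qquad\alpha\geq0\;,\quad{\rm Im}\,z_j>0\;,
\ee
where the set of zeros is symmetric under $z\to-\bar z$ and may accumulate only at infinity. The time delay is $2\sqrt s\,\varphi(s)$, where
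\[
\varphi(s)=2\delta'(s)=\alpha+\sum_j{2\,{\rm Im}\,z_j\over|s-z_j|^2}
\]
is continuous and, unless the theory is free, strictly positive (see also \cite{AH}). High energy collisions on the worldsheet are dominated by zigzags for any quark mass \cite{Dubovsky,DD1}, which means that $\varphi\to\ell_s^2/4$ at large $s$. We will use only a weaker statement, namely that
\be
\label{bounds}
0<c_1\leq\varphi(s)\leq c_2<\infty\qquad\mbox{for all}\quad s\geq0
\ee
with some constants $c_1$, $c_2$. This covers a shock wave of any strength multiplied by any finite number of CDD factors, as well as all infinite products with the zigzag asymptotics.

The Ramond ground state energy of such a theory follows from the massless TBA equations \cite{Zam1,Zam2},
\be
\label{TBA}
\epsilon(p)=Rp+{2p\over\pi}\int_0^\infty dq\,\varphi(4pq)L(\epsilon(q))\;,\qquad E_0={R\over\ell_s^2}+{1\over\pi}\int_0^\infty dq\,L(\epsilon(q))\;,
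\ee
where
\[
L(\epsilon)=-\log(1-e^{-\epsilon})\;.
\]
As usual, the relevant solution is the one connected to $\epsilon\approx Rp$ at large $R$. For $\varphi=\ell^2/4$ it reproduces the $n=0$ level of (\ref{NG}).

In Appendix~\ref{app:TBA} we prove the following statement. {\it For any continuous $\varphi$ satisfying (\ref{bounds}) this solution exists at all $R>0$, and $d^2E_0/dR^2$ remains bounded as $R\to0$.} The mechanism is the same as before. The time delay makes $\epsilon(p)$ grow linearly even at $R=0$, so that hard virtual particles are exponentially suppressed. The less obvious part is that the equation does not degenerate in this limit, and this is ensured by the positivity of $\varphi$.

It follows that
\[
E_0(R)=e_0+e_1R+O(R^2)
\]
with some constants $e_0$ and $e_1$, which contradicts (\ref{E0}). Hence, {\it at the supersymmetric mass the worldsheet theory is not an integrable theory of a single goldstino with the zigzag time delay}. If the goldstino is the only stable particle on the worldsheet, then zigzag scattering cannot be elastic and factorized.

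\section{Discussion}
\label{sec:last}
We see that periodic adjoint quarks make the finite volume spectrum of a confining string sensitive to asymptotic freedom. This provides exact information about the worldsheet theory at couplings where its $S$-matrix is out of reach. In QCD$_2$ a single coefficient is enough to exclude the $T\bar T$ description at all masses, and the minimal integrable scenario at the supersymmetric point.

It is worth stating what has not been excluded. First, an integrable supersymmetric string might carry additional stable particles. Section~\ref{sec:TT} rules this out if the $S$-matrix is a dressing of a local theory, but not in general. Second, the argument of section~\ref{sec:TBA} uses the zigzag time delay as an input. For a phase shift growing much more slowly, $e^{-\epsilon(p)}$ may decay only as a power, and then logarithms of $R$ are possible. Neither caveat affects the conclusion about (\ref{shock}), or the results of sections~\ref{sec:light} and \ref{sec:TT}. Finally, we did not determine how large the violation of integrability is, and there is no conflict with its being small in high energy collisions \cite{DD1}.

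In fact, (\ref{spectrum}) offers a hint that the shock wave may be a decent approximation. Let us fix $\ell$ in (\ref{NG}) by matching the ground state at $R=0$, which gives $\ell^{-2}=3m_s^2/\pi$. Then the next level is predicted to have $E_1^2=25m_s^2$ at $R=0$. According to (\ref{spectrum}) it should be identified with the lightest glueball, whose mass squared is quoted in \cite{DKPS} as approximately $25m_s^2$ on the basis of light cone calculations. We do not know whether this is an accident.

The phases $e^{iRQ}$ of section~\ref{sec:circle} are not specific to two dimensions. They are present whenever adjoint quarks keep the center symmetry unbroken on a small circle. It would be interesting to see which constraints they impose on the worldsheet theories of adjoint QCD in three and four dimensions.

\appendix
\section{Conventions}
\label{app:conv}
The metric is $(+,-)$, and $\gamma^0=\sigma_2$, $\gamma^1=i\sigma_1$, $\gamma^5=\gamma^0\gamma^1=\sigma_3$. Majorana fields are Hermitian and $\bar\psi=\psi^T\gamma^0$. We write $A=A_\sigma=A^aT^a$, and similarly for $\psi$ and $\Pi$, with $\Tr T^aT^b=\delta^{ab}/2$. Then
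\be
\label{Fierz}
\Tr(T^aX)\,\Tr(T^aY)={1\over 2}\left(\Tr XY-{1\over N}\Tr X\,\Tr Y\right)\;.
\ee
The canonical relations are
\[
[A^a(\sigma),\Pi^b(\sigma')]=i\delta^{ab}\delta(\sigma-\sigma')\;,\qquad\{\psi^a_\alpha(\sigma),\psi^b_\beta(\sigma')\}=\delta^{ab}\delta_{\alpha\beta}\delta(\sigma-\sigma')\;.
\]
The covariant derivative is $D=\partial_\sigma-i[A,\cdot\,]$, and
\[
U(\sigma,\sigma')=P\exp\left(i\int_{\sigma'}^\sigma A\right)\;,\qquad W(\sigma)=U(\sigma+R,\sigma)\;,\qquad DW=0\;.
\]
The Hamiltonian is shifted by a constant so that $H|0\rangle=0$. All estimates at small $R$ are made at fixed $m$ and $\lambda$, after taking $N\to\infty$.

\section{Commutators with Color Indices}
\label{app:comm}
Let $c=\sqrt{2/NR}$. From the definition (\ref{chi}) and from (\ref{Fierz}) we get
\be
\label{norm}
\{\chi_\alpha,\chi_\beta^\dagger\}=\delta_{\alpha\beta}\left(1-{|\Tr W|^2\over N^2}\right)\;.
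\ee
In the center symmetric vacuum the two-point functions of $\Tr W$ and of $\chi$ are of order $N^0$, so (\ref{norm}) gives the first relation in (\ref{sumrule}).

The holonomy is covariantly constant, so that $\oint\Tr WD\psi=0$, and
\be
\label{Hpsi}
[\chi,H_\psi]=c\oint d\sigma\,\Tr W(-i\gamma^5D+m\gamma^0)\psi=m\gamma^0\chi\;.
\ee
To commute with $H_\Pi$ let us denote $X^{;a}=\delta X/\delta A^a(\sigma)$, so that $[X,\Pi^a(\sigma)]=iX^{;a}$. For $\sigma'<\sigma<\sigma'+R$ one has
\[
W(\sigma')^{;a}=iU(\sigma'+R,\sigma)T^aU(\sigma,\sigma')\;.
\]
Using the cyclicity of the trace and $U(\sigma,\sigma')U(\sigma'+R,\sigma)=W(\sigma)$, we find
\be
\label{chia}
\chi^{;a}=ic\,\Tr(T^a\Psi W)\;,\qquad\chi=c\,\Tr(\Psi W)\;,
\ee
where $\Psi$ is defined in (\ref{Psi}) and all fields are taken at $\sigma$. Then
\be
\label{HPi}
[\chi,H_\Pi]={ig^2\over 2}\oint d\sigma\,\{\Pi^a,\chi^{;a}\}\;.
\ee
Together with (\ref{Hpsi}) this proves (\ref{force}).

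Next we anticommute (\ref{HPi}) with $\chi^\dagger$. Moving $\Pi^a$ through $\chi^\dagger$ in the two orderings, we obtain
\be
\label{double}
\{[\chi_\alpha,H_\Pi],\chi^\dagger_\beta\}={g^2\over 2}\oint d\sigma\left(i\left\{\Pi^a,\{\chi_\alpha^{;a},\chi_\beta^\dagger\}\right\}+[\chi_\alpha^{;a},\chi_\beta^{\dagger;a}]\right)\;.
\ee
In the first term the leading color contraction is proportional to $\Tr(W^{;a}W^\dagger)=i\,\Tr T^a=0$, and what is left is
\[
\{\chi_\alpha^{;a},\chi_\beta^\dagger\}=-{\delta_{\alpha\beta}\over N^2}(\Tr W)^{;a}\,\Tr W^\dagger\;.
\]
In the second term we use (\ref{chia}) and (\ref{Fierz}). The holonomies cancel in the single trace part, and
\[
[\chi_\alpha^{;a},\chi_\beta^{\dagger;a}]={c^2\over 4}[\Psi^a_\alpha,\Psi^a_\beta]-{1\over 2N}[\chi_\alpha,\chi_\beta^\dagger]\;.
\]
Altogether,
\be
\label{exact}
\{[\chi_\alpha,H_\Pi],\chi^\dagger_\beta\}={g^2\over 4NR}\oint d\sigma\,[\Psi^a_\alpha,\Psi^a_\beta]-{\delta_{\alpha\beta}\over 2N^2}\left\{[\Tr W,H],\Tr W^\dagger\right\}-{\lambda R\over 4N^2}[\chi_\alpha,\chi_\beta^\dagger]\;.
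\ee
The expectation values of the last two terms vanish in the planar limit. The first term is antisymmetric in the spinor indices, so it is proportional to $\gamma^0$,
\[
[\Psi^a_\alpha,\Psi^a_\beta]=-\gamma^0_{\alpha\beta}\,\bar\Psi^a\Psi^a\;.
\]
Finally, by the definition (\ref{Psi}) and since $C(\sigma)$ is even,
\[
-{1\over N^2}\langle\bar\Psi^a\Psi^a\rangle=\int_0^Rd\sigma_1\int_0^Rd\sigma_2\,C(\sigma_1-\sigma_2)=2\int_0^Rd\sigma\,(R-\sigma)C(\sigma)\;.
\]
Adding the contribution of (\ref{Hpsi}) and contracting with $\zeta$, we arrive at the second relation in (\ref{sumrule}).

\section{Bounds on the TBA Equation}
\label{app:TBA}
Let us write $\epsilon(p)=p\,h(p)$ and ${\cal E}=E_0-R/\ell_s^2$. Then (\ref{TBA}) turns into
\be
\label{heq}
h=R+{\cal T}[h]\;,\qquad{\cal T}[h](p)={2\over\pi}\int_0^\infty dq\,\varphi(4pq)L(qh(q))\;,\qquad{\cal E}={1\over\pi}\int_0^\infty dq\,L(qh(q))\;.
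\ee
We work with bounded continuous functions of $p>0$ and use the supremum norm. Let
\[
n(\epsilon)=-L'(\epsilon)={1\over e^\epsilon-1}\;,\qquad L''=n(1+n)\;.
\]
The functions $\epsilon^kL^{(k)}(\epsilon)$ with $k\geq1$ are bounded and decay exponentially. Hence ${\cal T}$ and ${\cal E}$ are smooth on the open set $\inf h>0$. The derivative of ${\cal T}$ is $-{\cal K}$, where
\[
({\cal K}y)(p)={2\over\pi}\int_0^\infty dq\,\varphi(4pq)\,q\,n(\epsilon(q))\,y(q)\;.
\]
Let us fix an arbitrary $R_1$. Below a bound is called uniform if it depends only on $c_1$, $c_2$ and $R_1$ for all $0<R\leq R_1$.

\subsection{Bounds on a Solution}
By (\ref{bounds}), any solution of (\ref{heq}) satisfies
\be
\label{hbound}
R+2c_1{\cal E}\leq h\leq R+2c_2{\cal E}\;.
\ee
The function $L$ is decreasing and $\int_0^\infty L(\epsilon)d\epsilon=\pi^2/6$, so that
\[
{\pi\over 6(R+2c_2{\cal E})}\leq{\cal E}\leq{\pi\over 6(R+2c_1{\cal E})}\;.
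\]
Thus ${\cal E}$ is uniformly bounded from above and away from zero. Consequently, both ends of (\ref{hbound}) lie in an interval $[h_-,h_+]$ with uniform constants $0<h_-<h_+<\infty$.

Suppose now that $\epsilon(p)$ is non-decreasing, so that $-dL(\epsilon(q))$ is a positive measure. Integrating by parts with $\delta(0)=0$, we get
\be
\label{parts}
p\,(R+{\cal T}[h])=Rp+{1\over 2\pi}\int 2\delta(4pq)\left(-dL(\epsilon(q))\right)\;.
\ee
The right hand side is an increasing, continuously differentiable function of $p$. So the iteration $h\to R+{\cal T}[h]$ preserves the monotonicity of $\epsilon$. For a monotonic solution, differentiating (\ref{parts}) gives an equation for $u=d\epsilon/dp$,
\be
\label{ueq}
u=R+{\cal K}u=R+\int\varphi(4pq)\,d\nu(q)\;,\qquad d\nu={2\over\pi}\,q\,n(\epsilon(q))\,u(q)\,dq\;.
\ee
Another integration by parts shows that the total mass of $\nu$ is $2{\cal E}$. Hence $u$ obeys the same bounds (\ref{hbound}) as $h$, and $h_-\leq u\leq h_+$.

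\subsection{Bounds on the Derivatives}
We need a uniform bound on $(1+{\cal K})^{-1}$ for a monotonic solution. A Neumann series is not sufficient for this, because by (\ref{ueq}) the leading eigenvalue of ${\cal K}$ approaches unity at $R\to0$. Instead we use Doeblin's decomposition, borrowed from the theory of Markov chains. Let us define
\[
Py={{\cal K}(uy)\over u}={1\over u(p)}\int\varphi(4pq)\,y(q)\,d\nu(q)\;.
\]
This is a positive operator, and by (\ref{ueq})
\be
\label{P1}
P1=1-{R\over u}\leq1-{R\over h_+}\;.
\ee
Let $\langle y\rangle$ be the average of $y$ over the normalized measure $\nu/2{\cal E}$. Since $\varphi\geq c_1$ and $u\leq h_+$, we may write
\[
Py=\kappa\langle y\rangle+P'y\;,\qquad\kappa={2c_1{\cal E}\over h_+}\leq1\;,
\]
where $P'$ is again positive and $\|P'\|\leq1-\kappa$. Note that $\kappa$ is uniformly bounded away from zero. The operator $B=(1+P')^{-1}$ has $\|B\|\leq1/\kappa$. In addition,
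\[
B1=\sum_{j\geq0}P'^{\,2j}(1-P'1)\geq0\;,\qquad B1=1-P'B1\leq1\;.
\]
The equation $(1+P)y=w$ is equivalent to $y=Bw-\kappa\langle y\rangle B1$. Taking the average, we find its unique solution,
\[
y=Bw-{\kappa\langle Bw\rangle\over 1+\kappa\langle B1\rangle}\,B1\;.
\]
The denominator is at least unity, so $\|y\|\leq(1/\kappa+1)\|w\|\leq2\|w\|/\kappa$. Returning to ${\cal K}$, we obtain the uniform bound
\be
\label{inverse}
\|(1+{\cal K})^{-1}\|\leq{2h_+\over\kappa h_-}\;.
\ee

By the implicit function theorem the solution is smooth in $R$. Differentiating (\ref{heq}) we get
\begin{gather*}
(1+{\cal K})\,\partial_Rh=1\;,\qquad(1+{\cal K})\,\partial_R^2h={2\over\pi}\int_0^\infty dq\,\varphi(4pq)\,q^2n(1+n)(\partial_Rh)^2\;,\\
{d^2{\cal E}\over dR^2}={1\over\pi}\int_0^\infty dq\left(q^2n(1+n)(\partial_Rh)^2-q\,n\,\partial_R^2h\right)\;.
\end{gather*}
Since $\epsilon(q)\geq h_-q$, the integrals of $qn$ and of $q^2n(1+n)$ are uniformly bounded. Then (\ref{inverse}) gives uniform bounds on $\partial_Rh$, on $\partial_R^2h$ and on $d^2{\cal E}/dR^2=d^2E_0/dR^2$, in this order.

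\subsection{Continuation to Small Radius}
It remains to check that the physical solution exists and is monotonic at all $R>0$. On the set $h\geq R$ one has $\|{\cal K}\|\leq\pi c_2/3R^2$. So at large $R$ the iteration is a contraction and the solution is unique. It is the limit of iterates starting from $\epsilon=Rp$, which are monotonic by (\ref{parts}).

Suppose that a monotonic solution exists at some $R_*>0$. By (\ref{P1}) the operator ${\cal K}$ has a norm smaller than unity with respect to the equivalent norm $\sup|y|/u$. Hence, for $R$ close to $R_*$, the iteration starting from this solution converges to the nearby solution, which is again monotonic. So the monotonic branch is defined on an open interval of $R$. This interval cannot end at a positive radius. Indeed, $\partial_Rh$ is uniformly bounded, so $h$ has a limit at the end point. The limit is a monotonic solution, from which the branch continues further. This completes the proof of the statement made in section~\ref{sec:TBA}.

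\end{document}
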